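\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[a4paper,left=28mm,right=28mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathcal P}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[The H\"older property of Markov sets]
{A short proof of the H\"older property of Markov sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Białas-Cież and Pierzchała have shown that Markov's inequality on a compact
set in $\C^N$ is equivalent to Hölder continuity of its Green function.
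We give a short, self-contained proof of their theorem, with the same modulus
of continuity in every dimension and a slightly smaller constant in the plane.
It uses no extension theorem and no property of Green functions beyond their
definition. In several variables, one orthogonal projection gives a polynomial
substitute for a fractional power of a polynomial. In one variable, we use
the Cauchy transform of a measure representing the second derivative.
\end{abstract}
\maketitle

\section{Markov's inequality and the Hölder property}\label{sec:introduction}

How fast can a polynomial that is bounded on a Markov set $K\subset\C^N$ grow
away from $K$? If the Markov exponent is $m$, Taylor's formula gives a good
bound at distance $t$ as long as the degree is not much larger than
$t^{-1/m}$. Hölder continuity of the Green function $V_K$ requires a good
bound in all degrees.

Whether every Markov set has a Hölder continuous Green function is a question
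going back to Pleśniak \cite[p.~116]{Ples}. See also
\cite[Problem~6]{Levenberg}. The answer was known to be positive for some
Cantor sets \cite{BC95,Totik}, and planar Markov sets were known to be
nonpolar \cite{BC98}. Baran and Białas-Cież \cite{BB} restated the question
in terms of derivatives of higher order. Białas-Cież and Pierzchała
\cite{BP} recently gave a positive answer in full generality, and their paper
has a fuller history. The purpose of this note is to give a simpler proof of
their theorem.

\subsection*{Definitions and notation}
We fix a nonempty compact set $K\subset\C^N$, $N\ge1$.
\begin{itemize}
\item Distances are Euclidean, $B(a,s)$ is an open ball, and
      $K_r=\{z:\dist(z,K)\le r\}$.
\item $\Pn_n$ consists of the complex polynomials of degree at most $n$,
      and $\mathbb N=\{1,2,\ldots\}$.
\item $\norm fE$ is the supremum of $|f|$ on a set $E$.
\item We put $\partial_j=\partial/\partial z_j$,
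      $\db_j=\partial/\partial\bar z_j$, $\nabla f=(\partial_jf)_j$ and
      $\db f=(\db_jf)_j$.
\item Integrals with no measure shown are Lebesgue integrals over $\C^N$.
      The symbol $C_N$ stands for positive constants depending on $N$ alone.
\end{itemize}

\begin{definition}[Markov's inequality]
Let $A>0$ and $m\ge1$. Markov's inequality on $K$ with these constants is
the estimate
\begin{equation}\label{eq:markov}
 \norm{\nabla P}K\le An^m\norm PK\qquad(n\in\mathbb N,\ P\in\Pn_n).
\end{equation}
\end{definition}

\begin{definition}[The Green function and the Hölder property]
The Green function, or Siciak extremal function, of $K$ is
\begin{equation}\label{eq:VK}
 V_K(z)=\sup\Bigl\{\tfrac1d\log|P(z)| :
        d\in\mathbb N,\ P\in\Pn_d,\ \norm PK\le1\Bigr\}.
\end{equation}
The Hölder continuity property with exponent $\gamma\in(0,1]$ means that,
for some $H,r_0>0$,
\begin{equation}\label{eq:hcp}
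 V_K(z)\le H\dist(z,K)^\gamma\qquad(z\in K_{r_0}).
\end{equation}
\end{definition}

\subsection*{The main theorem}

\begin{theorem}[Białas-Cież and Pierzchała]\label{thm:main}
Markov's inequality holds on $K$ with some exponent if and only if $K$ has
the Hölder continuity property with some exponent. In one direction,
\eqref{eq:hcp} gives \eqref{eq:markov} with $m=1/\gamma$. In the other,
\eqref{eq:markov} gives
\begin{equation}\label{eq:modulus}
 V_K(z)\le Cr^{1/m}\Bigl(\log\frac er\Bigr)^{1-1/m}
 \qquad(0<r\le1/2,\ z\in K_r)
\end{equation}
with $C=C(N,A,m,\diam K)$, and for $N=1$ it also gives
\begin{equation}\label{eq:plane}
 V_K(z)\le\frac{\log18}{1-2^{-1/m}}\bigl(A\dist(z,K)\bigr)^{1/m}
 \qquad(z\in\C).
\end{equation}
\end{theorem}

This is \cite[Theorem~1.6]{BP}, where the numerator in \eqref{eq:plane} is
the larger number $1+\log8$. Note that \eqref{eq:modulus} yields
\eqref{eq:hcp} for all $0<\gamma<1/m$.

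We owe the general plan to \cite{BP}: compare $K_t$ with $K_{t/2}$, pass to
low degree by an $L^2$ argument, and in the plane use duality and the maximum
principle instead. The simplifications are the following.
\begin{itemize}
\item We estimate one polynomial at a time. The auxiliary Green functions
$V_{K_t}$ of \cite{BP} disappear, and with them the proofs that they are
plurisubharmonic, Lipschitz and convergent to $V_K$, and the pluripotential
theory quoted in those proofs.
\item The proof in \cite{BP} quotes Hörmander's extension theorem
\cite[Theorem~4.4.3]{Hormander}, which rests on the existence theory for
the $\db$-equation. Our weight is explicit and smooth, and we need only an
inequality for a single test function. We prove it in full by integration
by parts.
\item In the plane we represent $F''(a)$, $a\in K$, by a measure, whereas
\cite{BP} represents the value of $F$ at a point outside $K$. The mass is
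then bounded by \eqref{eq:markov} itself, and the Cauchy transform needs no
correcting factors.
\end{itemize}

\begin{proof}[Proof that \eqref{eq:hcp} implies \eqref{eq:markov}]
This direction is classical. Let $P\in\Pn_n$ and
$\rho=r_0n^{-1/\gamma}$. Applying \eqref{eq:VK} and \eqref{eq:hcp} to
$P/(\norm PK+\varepsilon)$ and letting $\varepsilon\to0$, we get
$\norm P{K_\rho}\le e^{Hr_0^\gamma}\norm PK$. Cauchy's inequality on the
complex lines through points of $K$ gives
$\norm{\nabla P}K\le\rho^{-1}\norm P{K_\rho}$. So \eqref{eq:markov} holds
with $A=e^{Hr_0^\gamma}/r_0$.
\end{proof}

From now on we assume \eqref{eq:markov}.

\section{Halving the distance}\label{sec:halving}

The two lemmas of this section are the counterparts, for a single polynomial,
of \cite[Lemmas~2.2 and~2.3]{BP}.

\begin{lemma}\label{lem:sum}
Let $r>0$ and $\omega\colon(0,r]\to[0,\infty)$. Suppose that, whenever
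$0<t\le r$ and $\dist(y,K)=t$,
\begin{equation}\label{eq:step}
 |P(y)|\le e^{d\omega(t)}\norm P{K_{t/2}}
 \qquad(d\in\mathbb N,\ P\in\Pn_d).
\end{equation}
Then $V_K\le\sum_{j\ge0}\omega(2^{-j}r)$ on $K_r$.
\end{lemma}
\begin{proof}
The maximum of $|P|$ on $K_t$ is attained on $\partial K_t$, so
$\norm P{K_t}\le e^{d\omega(t)}\norm P{K_{t/2}}$. Use this for
$t=r,r/2,r/4,\ldots$ and note that $\norm P{K_t}\to\norm PK$ as $t\to0$.
\end{proof}

\begin{lemma}\label{lem:taylor}
If $n\in\mathbb N$, $F\in\Pn_n$ and $\dist(y,K)=t$, then
$|F(y)|\le e^{Atn^m}\norm FK$.
\end{lemma}
\begin{proof}
Write $y=a+h$ with $a\in K$ and $|h|=t$, and let $T=\sum_ih_i\partial_i$.
Then $F(y)=\sum_jT^jF(a)/j!$, and $\norm{T^jF}K\le(Atn^m)^j\norm FK$ by
\eqref{eq:markov}.
\end{proof}

\section{Fractional powers in several variables}\label{sec:general}

If $P$ has large degree, we would like to apply Lemma~\ref{lem:taylor} to
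$P^\theta$ with a small $\theta>0$. Lemma~\ref{lem:root} provides a polynomial
that can play this role. It comes from the following special case of
Hörmander's inequality \cite[Lemma~4.4.1]{Hormander}. The proof we give is
the known duality argument. Its real form is recalled in
\cite[Section~3]{CK}.

\begin{lemma}\label{lem:projection}
Let $\varphi\colon\C^N\to\mathbb R$ be smooth, and let $c$ be a positive
continuous function such that
$\sum_{i,j}(\partial_i\db_j\varphi)v_i\bar v_j\ge c|v|^2$ for all $v\in\C^N$.
For each $\chi\in C_c^\infty(\C^N)$ there is an entire function $Q$ with
\[
 \int|\chi-Q|^2e^{-\varphi}\le\int c^{-1}|\db\chi|^2e^{-\varphi}.
\]
\end{lemma}
\begin{proof}
Norms and scalar products are those of $L^2(e^{-\varphi})$. The formal adjoint
of $\db_i$ is $\delta_i=(\partial_i\varphi)-\partial_i$, and
$\db_j\delta_i-\delta_i\db_j=\partial_i\db_j\varphi$. Put
$L=\sum_i\delta_i\db_i$. For $w\in C_c^\infty$, integration by parts gives
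\[
 \|Lw\|^2=\sum_{i,j}\langle\db_j\delta_i\db_iw,\db_jw\rangle
 =\sum_{i,j}\|\db_i\db_jw\|^2
  +\sum_{i,j}\langle(\partial_i\db_j\varphi)\db_iw,\db_jw\rangle
 \ge\|c^{1/2}\db w\|^2 .
\]
Hence $|\langle\chi,Lw\rangle|=|\langle\db\chi,\db w\rangle|
\le\|c^{-1/2}\db\chi\|\,\|Lw\|$. The orthogonal projection of $\chi$ on the
closure of $L(C_c^\infty)$ therefore has norm at most $\|c^{-1/2}\db\chi\|$.
Write this projection as $\chi-Q$.

It remains to see that $Q$ is entire. Since $Q\perp L(C_c^\infty)$, we have
$LQ=0$ in the sense of distributions. The operator $L$ is $-\Delta/4$ plus a
first-order operator with smooth coefficients, and all distributions
annihilated by such an operator are smooth (elliptic regularity,
\cite[Theorem~8.12]{Rudin}). For real $\eta\in C_c^\infty$ we may thus write
\[
 0=\langle LQ,\eta^2Q\rangle
  =\|\eta\,\db Q\|^2+2\langle\eta\,\db Q,Q\,\db\eta\rangle ,
\]
so that $\|\eta\,\db Q\|\le2\|Q\,\db\eta\|$. Take $\eta=1$ on $B(0,R)$ with
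$|\db\eta|\le1/R$ everywhere. Letting $R\to\infty$ gives $\db Q=0$.
\end{proof}

The next proof uses Bombieri's device \cite{Bombieri} of prescribing a value
by a logarithmic pole in the weight. The statement is in the spirit of
Demailly's approximation theorem \cite{Demailly} and takes the place of
\cite[Lemma~3.1]{BP}.

\begin{lemma}\label{lem:root}
Let $P\in\Pn_d$, $P(0)=1$ and $0<\theta\le1$. There is a polynomial $Q$ of
degree at most $\theta d+N+2$ such that $|Q(0)|\ge1/2$ and
\begin{equation}\label{eq:root}
 |Q(z)|\le C_N|z|^{N+2}\norm P{B(z,3)}^{\theta}\qquad(|z|\ge2).
\end{equation}
\end{lemma}
\begin{proof}
Let $p(z)$ be the mean of $|P|^2$ over $B(z,2)$. Monomials are orthogonal on
$B(0,2)$, so $p=\sum_\alpha b_\alpha|\partial^\alpha P|^2>0$ with constants
$b_\alpha>0$. Thus $\log p$ is smooth and plurisubharmonic. If $|z|\le1$,
then $B(z,2)\supset B(0,1)$, and the mean value inequality gives
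$p(z)\ge4^{-N}$.

For $0<\varepsilon\le1/2$ put
\[
 \varphi=\theta\log p+(N+1)\log(\varepsilon^2+|z|^2)+\log(1+|z|^2).
\]
The first two terms are plurisubharmonic, and the third allows us to take
$c=(1+|z|^2)^{-2}$ in Lemma~\ref{lem:projection}. Fix
$\chi\in C_c^\infty(B(0,1))$, depending only on $N$, with $\chi=1$ on
$B(0,1/2)$. Where $\db\chi\ne0$ we have $e^\varphi\ge4^{-2N-1}$ and $c\ge1/4$.
So there is an entire function $Q$ with $\int|\chi-Q|^2e^{-\varphi}\le C_N$.
If $\chi$ is constant on a ball $B(z,\rho)$, then $\chi-Q$ is holomorphic
there, and the mean value inequality gives
\[
 |\chi(z)-Q(z)|^2\le C_N\,\rho^{-2N}\sup_{B(z,\rho)}e^\varphi .
\]
For $z=0$ and $\rho=\varepsilon$, the right-hand side is $O(\varepsilon^2)$
as $\varepsilon\to0$ with $P$ fixed. We can therefore choose $\varepsilon$ so
that $|Q(0)|\ge1/2$. For $|z|\ge2$ and $\rho=1$ we get \eqref{eq:root}, with
a constant independent of $\varepsilon$. In particular
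$Q(z)=O(|z|^{\theta d+N+2})$ at infinity, and Liouville's theorem shows that
$Q$ is a polynomial of the stated degree.
\end{proof}

\begin{proof}[Proof of \eqref{eq:modulus}]
Here $C_1$ and $C_2$ depend only on $N$, $A$, $m$ and $\diam K$.
Let $\dist(y,K)=t\in(0,1/2]$, and put
\[
 \ell(t)=\log(e/t),\qquad k=\bigl(\ell(t)/t\bigr)^{1/m}\ge1 .
\]
We prove \eqref{eq:step} with $\omega(t)=C_2\ell(t)/k$. We may assume that
$P(y)=1$. Replacing $(P,d)$ by $(P^j,jd)$ does not affect \eqref{eq:step},
so we may also assume that $d\ge k$.

Apply Lemma~\ref{lem:root} to $z\mapsto P(y+tz/6)$ with $\theta=k/d$, and set
$F(x)=Q\bigl(6(x-y)/t\bigr)$. Then $\deg F\le k+N+2\le(N+3)k$. For $x\in K$
we have $t\le|x-y|\le1+\diam K$ and $B(x,t/2)\subset K_{t/2}$, so
\eqref{eq:root} gives $\norm FK\le C_1t^{-N-2}\norm P{K_{t/2}}^{k/d}$.
Since $tk^m=\ell(t)$, Lemma~\ref{lem:taylor} yields
\[
 1\le2|F(y)|\le2e^{A(N+3)^m\ell(t)}\norm FK
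  \le e^{C_2\ell(t)}\norm P{K_{t/2}}^{k/d}.
\]
Raising this to the power $d/k$ proves \eqref{eq:step} with
$\omega(t)=C_2t^{1/m}\ell(t)^{1-1/m}$. Finally,
$\ell(2^{-j}r)\le(1+j)\ell(r)$, so
$\omega(2^{-j}r)\le(1+j)2^{-j/m}\omega(r)$, and \eqref{eq:modulus} follows
from Lemma~\ref{lem:sum}.
\end{proof}

\section{The second derivative on the complex line}\label{sec:plane}

\begin{proof}[Proof of \eqref{eq:plane}]
Let $\dist(y,K)=|y-a|=t>0$ with $a\in K$, and put
$n=\lfloor(At)^{-1/m}\rfloor\ge0$. Since $An^m\le1/t$, two applications of
\eqref{eq:markov} give $|F''(a)|\le t^{-2}\norm FK$ for $F\in\Pn_n$
(for $n=0$ this is trivial). By the Hahn--Banach and Riesz theorems, there is
a complex measure $\nu$ on $K$, of total variation at most $t^{-2}$, such that
$\int F\,d\nu=F''(a)$ for all $F\in\Pn_n$. Consider the holomorphic function
\[
 f(w)=\frac2{(w-a)^3}-\int_K\frac{d\nu(x)}{w-x}\qquad(w\in\C\setminus K).
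\]
In its expansion at infinity, the coefficient of $w^{-j-1}$ is
$F''(a)-\int F\,d\nu$ with $F(x)=x^j$. Hence $f(w)=O(|w|^{-n-2})$. Moreover,
\[
 |f(y)|\ge\frac2{t^3}-\frac1{t^3}=\frac1{t^3},\qquad
 |f|\le\frac{16}{t^3}+\frac2{t^3}=\frac{18}{t^3}
 \quad\text{on }\partial K_{t/2}.
\]
For $d\in\mathbb N$ and $P\in\Pn_d$, the function $P^{n+1}f^d$ vanishes at
infinity. The maximum principle on $\C\setminus K_{t/2}$ therefore gives
\[
 |P(y)|^{n+1}\le18^d\,\norm P{K_{t/2}}^{n+1}.
\]
As $1/(n+1)\le(At)^{1/m}$, this proves \eqref{eq:step} for all $t>0$ with
$\omega(t)=(At)^{1/m}\log18$. For $z\notin K$, Lemma~\ref{lem:sum} with
$r=\dist(z,K)$ now gives \eqref{eq:plane}. For $z\in K$ we have $V_K(z)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Baran and L.~Białas-Cież,
\emph{Hölder continuity of the Green function and Markov brothers'
inequality}, Constr. Approx. \textbf{40} (2014), 121--140.

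\bibitem{BC95} L.~Białas-Cież,
\emph{Equivalence of Markov's property and Hölder continuity of the Green
function for Cantor-type sets}, East J. Approx. \textbf{1} (1995), 249--253.

\bibitem{BC98} L.~Białas-Cież,
\emph{Markov sets in $\C$ are not polar},
Bull. Polish Acad. Sci. Math. \textbf{46} (1998), 83--89.

\bibitem{BP} L.~Białas-Cież and R.~Pierzchała,
\emph{Hölder continuity of Green functions for Markov sets},
preprint, arXiv:2611.33131 (2026).

\bibitem{Bombieri} E.~Bombieri,
\emph{Algebraic values of meromorphic maps},
Invent. Math. \textbf{10} (1970), 267--287.

\bibitem{CK} D.~Cordero-Erausquin and B.~Klartag,
\emph{Interpolations, convexity and geometric inequalities},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050,
Springer, 2012, 151--168; arXiv:1109.3652.

\bibitem{Demailly} J.-P.~Demailly,
\emph{Regularization of closed positive currents and intersection theory},
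J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{Hormander} L.~Hörmander,
\emph{An Introduction to Complex Analysis in Several Variables},
3rd ed., North-Holland, 1990.

\bibitem{Levenberg} N.~Levenberg,
\emph{Approximation in $\C^N$},
Surv. Approx. Theory \textbf{2} (2006), 92--140.

\bibitem{Ples} W.~Pleśniak,
\emph{Markov's inequality and the existence of an extension operator for
$C^\infty$ functions}, J. Approx. Theory \textbf{61} (1990), 106--117.

\bibitem{Rudin} W.~Rudin,
\emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Totik} V.~Totik,
\emph{Markoff constants for Cantor sets},
Acta Sci. Math. (Szeged) \textbf{60} (1995), 715--734.

\end{thebibliography}
\end{document}
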